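\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\St}{\mathbf{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ly}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

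\title{A Liouville Theorem for Unsteady Generalized Newtonian Fluids in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bounded, time dependent flows of an incompressible fluid in $\R^2$ whose viscosity depends on the shear rate and is finite and positive at rest. The class contains the shear thinning and shear thickening laws of Carreau type for every exponent $p\in(1,\infty)$, as well as the Prandtl--Eyring law. The vorticity of such a fluid has no maximum principle. We prove that it nevertheless decays like $t^{-1/2}$ in averages of arbitrarily high order over discs of radius $t$. As a consequence, every bounded ancient solution is constant in space. This extends the Liouville theorem of Koch, Nadirashvili, Seregin and \v{S}ver\'ak, which for generalized Newtonian fluids was known for stationary flows only. The main tool is a singular integral estimate for $\nabla f$ with the weight $|f|^s$.

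\medskip\noindent\emph{AMS subject classification:} 35B53, 35Q35, 76A05, 42B20.
\end{abstract}

\section{Introduction}
Liouville theorems for viscous incompressible fluids have been studied for almost fifty years. For the stationary Navier--Stokes equations in the plane, Gilbarg and Weinberger \cite{GW} showed that solutions with finite Dirichlet integral are constant. Koch, Nadirashvili, Seregin and \v{S}ver\'ak \cite{KNSS} treated the time dependent equations. They proved that a bounded weak solution on $\R^2\times(-\infty,0)$, a so-called ancient solution, is a function of time only; see \cite{LZZ} for a variant with growing velocities. Ancient solutions matter because they arise as limits, both when a flow is rescaled near a large value and when it is observed at large times. In this article we prove the theorem of \cite{KNSS} for generalized Newtonian fluids. Here the extra stress is a nonlinear function $\St=\nu(|\E|)\E$ of the symmetric gradient $\E=\frac12(\nabla u+\nabla u^T)$, and the velocity $u$ and the pressure $\pi$ solve
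\begin{equation}\label{eq:PDE}
\left.
\begin{aligned}
\partial_t u+\Div(u\otimes u)+\nabla\pi&=\Div\St\\
\Div u&=0
\end{aligned}
\quad\right\}\quad\text{in }\R^2\times I,
\end{equation}
where $I$ is an open interval. A typical viscosity is $\nu(\tau)=\nu_0(1+\tau^2)^{(p-2)/2}$ with $p>1$. We refer to \cite{MNRR} for the general theory.

The stationary case of \eqref{eq:PDE} is well understood. Fuchs \cite{Fu} conjectured that bounded stationary flows of shear thickening fluids are constant, and Zhang \cite{Zh} proved this. Shear thinning fluids and degenerate power laws are treated by Fuchs and Zhang \cite{FZ}, Bildhauer, Fuchs and Zhang \cite{BFZ} and Jin and Kang \cite{JK}. Fuchs and M\"uller \cite{FM} reached potentials of linear growth. More recent work concerns stationary flows in three dimensions \cite{CKW,HL} or with fractional dissipation \cite{DNY}. To our knowledge, the time dependent theorem was not known for any non-constant viscosity function.

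There is a clear reason for this gap. The proofs in \cite{GW,KNSS} rest on the maximum principle for the vorticity $\omega=\curl u$. If $\nu$ is not constant, then $\curl\Div\St$ is a nonlocal function of $\omega$, and this tool is lost. The stationary results use the balance of the enstrophy $\omega^2$ instead. For time dependent flows this falls short by a full power of $t$. After time $t$ a bounded flow may still oscillate on the scale $\sqrt t$, so that $|\omega|\sim t^{-1/2}$, and a given point is influenced by a disc of radius $t$. The integral of $|\omega|^q$ over this disc is of order $t^{2-q/2}$. Thus one needs a balance law for $|\omega|^q$ with $q>4$, while the equation only offers $q=2$.

In this article we construct a substitute for the missing balance law. It gives the bound $t^{2-q/2}$ for every $q\ge4$, see Theorem \ref{thm:Decay}, and hence the Liouville property, see Theorem \ref{thm:Liouville}. No smallness of the velocity or of the variation of $\nu$ is assumed. The proof uses a Lyapunov density that depends on the full velocity gradient. It equals $\omega^2/2$ where the gradient is large and is comparable to $|\omega|^q$ where the gradient is small and the fluid is almost Newtonian. The resulting nonlocal errors are controlled by the weighted estimate of Theorem \ref{thm:Weighted}.

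\section{Main Results}
We begin with some notation. We write $\nabla^\perp=(-\partial_2,\partial_1)$, $\curl v=\nabla^\perp\cdot v$ and $(\nabla u)_{ij}=\partial_ju_i$. Matrices carry the Frobenius norm, and $B_r(x)$ is the open disc, with $B_r=B_r(0)$. For divergence free $u$ we have
\begin{equation}\label{eq:Kinematic}
\Delta u=2\Div\E=\nabla^\perp\omega,\qquad |\nabla u|^2=|\E|^2+\tfrac12\omega^2,\qquad |\nabla^2u|\le C|\nabla\E| .
\end{equation}
The fluid is described by its flow curve $\sigma(\tau):=\tau\nu(\tau)$.

\begin{assum}\label{assum:Stress}
We have $\sigma\in C^1([0,\infty))$, $\sigma(0)=0$, and there are $p>0$ and $\lambda,\Lambda>0$ with
\[
\lambda(1+\tau)^{p-2}\le\sigma'(\tau)\le\Lambda(1+\tau)^{p-1}\qquad\text{for all }\tau\ge0 .
\]
\end{assum}

\begin{rem}
The assumption holds for the Carreau--Yasuda laws $\nu_\infty+(\nu_0-\nu_\infty)(1+\tau^\gamma)^{(r-2)/\gamma}$ with $0\le\nu_\infty<\nu_0$, $\gamma>0$ and $r>1$. It also holds for the Ladyzhenskaya--Smagorinsky laws $\nu_0+\nu_1\tau^{r-2}$ with $\nu_0,\nu_1>0$ and $r>2$, for the Prandtl--Eyring law $\sigma=\operatorname{arsinh}$, and for all laws in the main theorem of \cite{FM}, which correspond to $0<p<1$. The viscosity need not be monotone.
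\end{rem}

\begin{defn}\label{def:Solution}
A \emph{bounded solution} on $I$ is a field $u\in L^\infty(\R^2\times I)$ that solves \eqref{eq:PDE} in the sense of distributions, with some distribution $\pi$, and satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $\nabla u\in L^\infty_\loc(\R^2\times I)$.
\item[(b)] $\nabla u\in L^2_\loc(\R^2\times I)$, and $\sigma'$ lies between two positive constants.
\end{enumerate}
\end{defn}

Condition (a) is the counterpart of the hypothesis $u\in C^1$ in \cite{BFZ,FM,Zh}. Condition (b) admits all bounded weak solutions, for instance for the shear thinning Carreau--Yasuda laws with $\nu_\infty>0$. In both cases the condition is qualitative, and nothing is assumed about $\nabla u$ or $\pi$ at infinity. In case (b) we always take $p=2$. By Lemma \ref{app:Regularity} the vorticity is continuous in time with values in $L^2_\loc$.

\begin{thm}\label{thm:Decay}
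Let Assumption \ref{assum:Stress} hold, and let $q\ge4$ and $M>0$. There is a constant $C=C(\sigma,q,M)$ such that every bounded solution on $(0,t^*)$ with $|u|\le M$ satisfies
\[
\sup_{x_0\in\R^2}\int_{B_t(x_0)}\min\big(|\omega(x,t)|^q,\ \omega(x,t)^2\big)\dd x\le C\,t^{2-q/2}\qquad\text{for all }1\le t<t^*.
\]
\end{thm}

\begin{rem}
The exponent cannot be improved, even for a Newtonian fluid. For $\nu\equiv2$, the solution $u=(Me^{-t/L}\sin(x_2/\sqrt L),0)$ attains this order at $t=L$.
\end{rem}

\begin{thm}\label{thm:Liouville}
Under Assumption \ref{assum:Stress}, every bounded solution on $(-\infty,0)$ has the form $u(x,t)=b(t)$.
\end{thm}

\begin{rem}
Conversely, every bounded measurable $b$ is a solution, with $\pi=-b'\cdot x$. Some nondegeneracy at rest is necessary: if $\sigma$ vanishes near $0$, then $(\eps\sin x_2,0)$ is a solution for small $\eps$. Our proof uses $0<\sigma'(0)<\infty$ in an essential way, and it does not cover the pure power law $\sigma(\tau)=\tau^{p-1}$ with $p\ne2$.
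\end{rem}

To state the main tool, fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $R\ge1$ define
\[
\rho(x):=\Big(1+\frac{|x|^2}{R^2}\Big)^{-3/2},\qquad \av{f}:=\int_{\R^2}f\rho\dd x,\qquad \Gamma_R(x):=\frac1{2\pi}\,\chi\Big(\frac{2|x|}R\Big)\log\frac{|x|}R .
\]
Then $|\nabla\rho|\le3\rho/R$ and $\av{1}=2\pi R^2$. Every distribution $f$ satisfies
\begin{equation}\label{eq:Parametrix}
f=\Gamma_R*\Delta f+\kappa_R*f,\qquad\text{where }\kappa_R=R^{-2}\kappa_1(\cdot/R),\quad\kappa_1\in C_c^\infty(B_2).
\end{equation}
We set $Tf:=\nabla^2\Gamma_R*f$, componentwise for vector valued $f$. Since $Tf=\nabla^2\Delta^{-1}(f-\kappa_R*f)$, the Calder\'on--Zygmund theorem \cite{St} shows that $T$ is bounded on $L^b(\R^2)$ for $1<b<\infty$, uniformly in $R$. Its kernel is supported in $\overline{B_R}$, and $\rho$ varies by a bounded factor on discs of radius $4R$. Hence
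\begin{equation}\label{eq:CZ}
\av{|Tf|^b}\le C(b)\av{|f|^b}.
\end{equation}

\begin{thm}\label{thm:Weighted}
Let $s>0$. For all $R\ge1$ and $f\in H^1_\loc(\R^2;\R^N)$,
\[
\av{|f|^s|T\nabla f|^2}\le C(s,N)\av{|f|^s|\nabla f|^2}.
\]
\end{thm}

The weight $|f|^s$ is in general not a Muckenhoupt weight, so the estimate does not follow from the classical weighted theory.

Section 3 contains the proof of Theorem \ref{thm:Weighted}, which combines an inequality of Nguyen \cite{Ng} with dyadic truncation in the manner of Maz'ya. In Section 4 we introduce the Lyapunov density and prove Theorems \ref{thm:Decay} and \ref{thm:Liouville}. Weights of large radius are common in the theory of infinite energy Navier--Stokes flows, see \cite{Ga,Ze}. The idea of absorbing the enstrophy flux by an integration by parts against the bounded velocity is taken from the stationary theory \cite{FZ,Zh}. The algebra of the stress tensor and the basic local estimates are collected in the appendix.

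\section{Proof of Theorem \ref{thm:Weighted}}
Let $j_\eps$, $0<\eps<1$, be a standard mollifier. For $l=1,2$ we have $|\nabla^{2+l}(\Gamma_R*j_\eps)(z)|\le C|z|^{-2-l}$. For $|z|\ge2\eps$ this follows from the same bound for $\Gamma_R$. For $|z|<2\eps$ put one derivative on $\Gamma_R$ and the others on $j_\eps$. Therefore
\begin{equation}\label{eq:Kernel}
\big|T\nabla^l(j_\eps*g)(x)\big|\le C\int_{B_{2R}(x)}\frac{|g(y)|}{|x-y|^{2+l}}\dd y,\qquad l=1,2 .
\end{equation}
For a measurable set $Y$ define
\[
K_Y(x):=\int_{Y\cap B_{2R}(x)}\frac{\mathrm{d}y}{|x-y|^4}.
\]
The next lemma is a localized form of an inequality of Nguyen \cite{Ng}. We include his short argument.

\begin{lem}\label{lem:Nguyen}
Let $f\in H^1_\loc(\R^2;\R)$ and $b>0$. Let $X,Y$ be the sets $\{f\le b\}$ and $\{f\ge2b\}$, in either order. Then
\[
b^2\av{\one_XK_Y}\le C\av{\one_{\{b<f<2b\}}|\nabla f|^2}.
\]
\end{lem}
\begin{proof}
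Put $g=\max(b,\min(f,2b))$. For a unit vector $e$ let
\[
M_e(x):=\sup_{0<r<2R}\frac1r\int_0^r|\nabla g(x+\tau e)|\dd\tau .
\]
For almost all $(x,e,r)$ with $x\in X$, $x+re\in Y$ and $r<2R$ we have $b\le rM_e(x)$. In polar coordinates this gives, for a.\,e.\ $x\in X$,
\[
K_Y(x)\le\int_{S^1}\int_{b/M_e(x)}^\infty\frac{\mathrm{d}r}{r^3}\dd e=\frac1{2b^2}\int_{S^1}M_e(x)^2\dd e .
\]
The one-dimensional maximal inequality, localized as in \eqref{eq:CZ}, yields $\av{M_e^2}\le C\av{|\nabla g|^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Weighted}]
Fix $j\in\mathbb Z$ and set $X_j=\{2^j<|f|\le2^{j+1}\}$, $Y_j=\{|f|\le2^{j-1}\}$ and $f_j=\chi(2^{2-j}|f|)f$. Then
\[
|f_j|\le2^{j-1}\one_{Y_j},\qquad|\nabla(f-f_j)|\le C\one_{\{|f|>2^{j-2}\}}|\nabla f| .
\]
We apply \eqref{eq:Kernel} to $f_j$ and let $\eps\to0$. For a.\,e.\ $x$ and every $\ell>0$ we obtain
\[
|T\nabla f_j(x)|\le C2^j\int_{Y_j\cap B_{2R}(x)}\frac{\mathrm{d}y}{|x-y|^3}\le C2^j\Big(\ell K_{Y_j}(x)+\frac{2\pi}\ell\Big).
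\]
Optimizing in $\ell$ gives $|T\nabla f_j|^2\le C4^jK_{Y_j}$. Now use Lemma \ref{lem:Nguyen} for $|f|$ with $b=2^{j-1}$, and \eqref{eq:CZ} for $\nabla(f-f_j)$. It follows that
\[
\av{\one_{X_j}|T\nabla f|^2}\le C\av{\one_{\{|f|>2^{j-2}\}}|\nabla f|^2}.
\]
Multiply by $2^{js}$ and sum over $j$. Since $\sum_j2^{js}\one_{\{|f|>2^{j-2}\}}\le C(s)|f|^s$, the claim follows.
\end{proof}

\section{Proof of Theorems \ref{thm:Decay} and \ref{thm:Liouville}}
Let $u$ be a bounded solution on $(0,t^*)$ with $|u|\le M$ and $t^*>1$. The substitution $u\mapsto\ell^{-1}u(\ell x,t)$ divides $\sigma$ by $\ell^2$, so we may assume $\sigma'(0)=2$. By translation it suffices to treat $x_0=0$. We abbreviate
\[
a:=\nabla u,\qquad m:=|a|,\qquad n:=\min(m,1),\qquad\mu:=(1+|\E|)^{p-2},\qquad p_0:=\min(p,2),
\]
and
\begin{equation}\label{eq:DefH}
h:=(1+m^2)^{p_0/2}+(1+|\E|^2)^{p/2},\qquad\Hc:=(1+m^2)h .
\end{equation}

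The construction involves two levels $0<k\le\delta\le\frac12$. We will choose $\delta$ small, then $k$ small, and finally $R$ large. Constants $c,C$ depend only on $\sigma,q,M$. Constants $C_\delta$ may also depend on $\delta$, and constants $C_k$ on both $\delta$ and $k$.

Fix a nondecreasing $\theta\in C^2([0,\infty))$ with $\theta(\tau)=\tau^q$ for $\tau\le\frac12$ and $\theta(\tau)=1$ for $\tau\ge1$. Define
\[
\Theta(\tau):=\theta(\tau/\delta),\qquad\varphi(r):=\min(|r|/k,1)^{q-2},\qquad\Psi(r):=\tfrac12r^2-\Phi(r),
\]
where $\Phi''=\varphi$ and $\Phi(0)=\Phi'(0)=0$. Our Lyapunov density is
\[
\Ly:=\Phi(\omega)+\Theta(m)\Psi(\omega).
\]
It equals $\omega^2/2$ where $m\ge\delta$, and it is a $C^2$ function of $a$ with bounded Hessian. With $w:=\varphi(\omega)+\Theta(|\E|)$ we introduce
\[
\I_0:=\mu\big(\varphi(\omega)|\nabla\omega|^2+\Theta(|\E|)|\nabla\E|^2\big),\qquad\I:=w\mu|\nabla\E|^2,\qquad\G:=n^{q+2}+\one_{\{m>1\}}\Hc .
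\]
The equation will dissipate $\I_0$, whereas the error terms involve $\I$ and $\G$. Note that $\Theta(\tau)$ is comparable to $\min(\tau/\delta,1)^q$ and that $k\le\delta$. Together with \eqref{eq:Kinematic} this gives
\begin{gather}
n^q\le C\,\Theta(m)\le Cw,\qquad\I_0\le C\I,\label{eq:Weights}\\
c\min(|\omega|^q,\omega^2)\le\Ly\le\tfrac12\omega^2,\qquad\Ly+wm^2(1+|\E|)^p\le C_k(n^q+\G).\label{eq:SizeL}
\end{gather}
By Lemma \ref{app:Enstrophy}, $\av{\Hc+\mu|\nabla\E|^2}$ is locally integrable on $[1,t^*)$. The next three lemmas hold at almost every time, and we may assume that this quantity is finite. The first one recovers the full dissipation from $\I_0$. It is essential that its leading constant does not depend on $\delta$ and $k$.

\begin{lem}\label{lem:FullDissipation}
$\av{\I}\le C\av{\I_0}+C_kR^{-2}\av{n^q}$.
\end{lem}
\begin{proof}
Where $|\E|>1$ we have $\Theta(|\E|)=1$ and $w\le2$, hence $\I\le2\I_0$. It remains to estimate $\varphi(\omega)|\nabla\E|^2$ on $\{|\E|\le1\}$. Let $\omega_k=\max(-k,\min(\omega,k))$, $\tilde\chi=\chi(|\E|)$, $\tilde\E=\tilde\chi\E$ and $f=\tilde\chi\omega_k$. By \eqref{eq:Kinematic},
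\[
\Div\tilde\E=\tfrac12\nabla^\perp f+v,\qquad v:=\tfrac12\tilde\chi\one_{\{|\omega|>k\}}\nabla^\perp\omega-\tfrac12\omega_k\nabla^\perp\tilde\chi+\E\nabla\tilde\chi .
\]
The gradient of $\tilde\chi$ vanishes outside $\{1\le|\E|\le2\}$, where $\Theta(|\E|)=1$. Therefore
\[
|v|^2+|f/k|^{q-2}|\nabla f|^2\le C\I_0 .
\]
Since $\tilde\E$ is symmetric and trace free, $d:=\Div\tilde\E$ satisfies $\Delta\tilde\E_{11}=\partial_1d_1-\partial_2d_2$ and $\Delta\tilde\E_{12}=\partial_2d_1+\partial_1d_2$. Hence \eqref{eq:Parametrix} and $|\tilde\E|\le2n$ give
\[
|\nabla\tilde\E|\le C\big(|T\nabla f|+|Tv|+|\nabla\kappa_R|*n\big).
\]
On $\{|\E|\le1\}$ we have $\nabla\E=\nabla\tilde\E$ and $\varphi(\omega)=|f/k|^{q-2}\le\min(1,C_kn^{q-2})$. Theorem \ref{thm:Weighted} and \eqref{eq:CZ} now imply
\[
\av{\one_{\{|\E|\le1\}}\varphi(\omega)|\nabla\E|^2}\le C\av{\I_0}+C_k\av{n^{q-2}(|\nabla\kappa_R|*n)^2}.
\]
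By H\"older's inequality the last term is at most $C_kR^{-2}\av{n^q}$.
\end{proof}

The second lemma is an interpolation inequality based on the boundedness of $u$.

\begin{lem}\label{lem:Interpolation}
There is $R_1=R_1(\sigma,q,M)$ such that $\av{\G}\le C\av{\I}+CR^{-q}$ for $R\ge R_1$.
\end{lem}
\begin{proof}
Let $\bar h=(1-\chi(3m))h$. It vanishes for $m\le\frac13$ and equals $h$ for $m\ge\frac23$. Where $m\ge\frac13$ we have $w\ge c$ and $\Hc\le C\G$. Thus Lemma \ref{app:Parts} gives
\[
\av{\bar hm^2}\le C\av{\G}^{1/2}\av{\I}^{1/2}+CR^{-1}\av{\G}.
\]
Next let $\omega_1=\max(-1,\min(\omega,1))$. Then
\[
\av{|\omega_1|^{q+2}}\le\av{|\omega_1|^q\omega_1\,\omega}=-\int u\cdot\nabla^\perp\big(\rho|\omega_1|^q\omega_1\big)\dd x\le C\av{|\omega_1|^q|\nabla\omega|}+CR^{-1}\av{n^{q+1}} .
\]
Since $|\omega_1|^{q-2}\le\varphi(\omega)$ and $|\omega_1|^{q+2}\le C\mu\G$, the first term on the right is at most $C\av{\G}^{1/2}\av{\I}^{1/2}$.

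Finally, \eqref{eq:Kinematic} and \eqref{eq:Parametrix} give $m\le C|T\omega|+C/R$, and so
\[
n^{q+2}\le C\big(|T\omega_1|^{q+2}+|T(\omega-\omega_1)|^2+R^{-q-2}\big).
\]
If $|\omega|>1$, then $m>\frac23$. Hence $|\omega-\omega_1|^2+\one_{\{m>1\}}\Hc\le C\bar hm^2$. With \eqref{eq:CZ} we arrive at
\[
\av{\G}\le C\av{\G}^{1/2}\av{\I}^{1/2}+CR^{-1}\av{\G+n^{q+1}}+CR^{-q}.
\]
Young's inequality gives $R^{-1}n^{q+1}\le\eta\, n^{q+2}+C(\eta)R^{-q-2}$ for every $\eta>0$, and the claim follows by absorption.
\end{proof}

The derivative of $\Ly$ with respect to $a$, applied to a matrix $B$, is $J(B_{21}-B_{12})+Z:B$, where
\[
J:=\Phi'(\omega)+\Theta(m)\Psi'(\omega),\qquad Z:=\Psi(\omega)\Theta'(m)\frac am .
\]
The matrix $Z$ couples $\Ly$ to the pressure. This coupling is weak if $k$ is small. Indeed, $|\Psi'(r)|\le\min(|r|,k)$ and $|\Psi(r)|\le|r|\min(|r|,k)$. Moreover, $\min(|\omega|,k)=k\varphi(\omega)^{1/(q-2)}\le kw^{1/q}$, and $n^{q/2-1}\le Cw^{1/2-1/q}$ by \eqref{eq:Weights}. Consequently
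\begin{equation}\label{eq:Z}
\begin{aligned}
|Z|&\le C_\delta k\,\one_{\{m<\delta\}}n^q,\\
|\nabla Z|+|\Psi'(\omega)\nabla\Theta(m)|&\le C_\delta\one_{\{m<\delta\}}\min(|\omega|,k)\,n^{q-1}|\nabla\E|\le C_\delta k\,\one_{\{m<\delta\}}n^{q/2}\I^{1/2}.
\end{aligned}
\end{equation}
In what follows $\zeta=\rho\,\chi(|x|/L)$ with $L\ge R$, so that $0\le\zeta\le\rho$ and $|\nabla\zeta|\le C\rho/R$. We write $(\cdot,\cdot)$ for the duality of $H^{-1}_\loc$ with compactly supported $H^1$ functions.

\begin{lem}\label{lem:Pressure}
$|(\nabla^2\pi,\zeta Z)|\le C_\delta k\,\av{\I+\G+R^{-2}n^q}$.
\end{lem}
\begin{proof}
We use Lemma \ref{app:Pressure} and split $\St=\St_0+\St_1$ with $\St_0=\chi(m)\St$. Thus
\[
\nabla^2\pi=T\Div\Div\St_0+T\Div\Div\St_1-T\tr a^2+P .
\]

\emph{Small gradients.} Let $f=\chi(m)(a,\St)$. Then $|f|\ge n$ on $\{m\le1\}$, and by \eqref{eq:Weights} we have $|f|^q|\nabla f|^2\le C\I$. An integration by parts, \eqref{eq:Z} and Theorem \ref{thm:Weighted} with $s=q$ give
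\[
|(T\Div\Div\St_0,\zeta Z)|\le C_\delta k\av{(\I^{1/2}+R^{-1}n^{q/2})\,|f|^{q/2}|T\nabla f|}\le C_\delta k\av{\I+R^{-2}n^q}.
\]

\emph{Large gradients.} Let $Y_0=\{m\ge1\}$ and $Y_j=\{|\E|\ge2^j\}$ for $j\ge1$. Since $|\St|\le C(1+|\E|)^p$, we have $|\St_1|\le C\sum_{j\ge0}2^{jp}\one_{Y_j}$. Mollifying $\St_1\in H^1_\loc$ and using \eqref{eq:Kernel} with $l=2$, we obtain
\[
|(T\Div\Div\St_1,\zeta Z)|\le C_\delta k\sum_{j\ge0}2^{jp}\av{\one_{\{m\le1/2\}}K_{Y_j}}.
\]
Apply Lemma \ref{lem:Nguyen} to $m$ with $b=\frac12$ if $j=0$, and to $|\E|$ with $b=2^{j-1}$ if $j\ge1$. The sum is then bounded by
\[
C\av{\one_{\{1/2<m<1\}}|\nabla\E|^2}+C\sum_{j\ge1}2^{j(p-2)}\av{\one_{\{2^{j-1}<|\E|<2^j\}}|\nabla\E|^2}\le C\av{\I}.
\]

\emph{Convection.} Write $\tr a^2=f_0+f_1$ with $f_0=\one_{\{m\le1\}}\tr a^2$. Let $b=1+p_0/2$. Its conjugate exponent satisfies $b'\ge2$, so $n^{qb'}\le n^{q+2}$. Young's inequality and \eqref{eq:CZ} give
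\[
\av{n^q|T\tr a^2|}\le C\av{n^{q+2}+|f_0|^{(q+2)/2}+|f_1|^b}\le C\av{\G}.
\]

\emph{Remainder.} We have $1+|\St|\le C(1+\G)$ and $(R+|\cdot|)^{-4}*\rho\le CR^{-2}\rho$. Hence $\av{n^q|P|}\le CR^{-2}\av{n^q+\G}$.

The last two bounds, together with the first line of \eqref{eq:Z}, complete the proof.
\end{proof}

We can now derive the balance law for $\Ly$.

\begin{prop}\label{prop:Balance}
There are $\delta$, $k$ and $R_0\ge1$, depending only on $\sigma,q,M$, such that for all $R\ge R_0$
\[
\ddt\av{\Ly}+c\av{\G}\le CR^{-1}\av{n^q}+CR^{-q},
\]
in the sense that the inequality holds after integration over any $[t_1,t_2]\subset[1,t^*)$.
\end{prop}
\begin{proof}
A trace free $2\times2$ matrix satisfies $a^2=-\det(a)\,\mathrm{Id}$. Differentiating \eqref{eq:PDE} therefore gives
\[
\partial_ta+u\cdot\nabla a=\nabla\Div\St-\nabla^2\pi+\det(a)\,\mathrm{Id}.
\]
By Lemmas \ref{app:Regularity} and \ref{app:Pressure} we have, locally, $a\in L^2_tH^1_x$ and $\partial_ta\in L^2_tH^{-1}_x+L^1_tL^2_x$. Since $\Ly$ has a bounded Hessian, the chain rule applies, as one sees by mollification in $x$. The multiple of the identity drops out because $Z$ is trace free, and we obtain
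\begin{equation}\label{eq:Chain}
\ddt\int\zeta\Ly=\int\Ly\,u\cdot\nabla\zeta-\int\nabla^\perp(\zeta J)\cdot\Div\St-\int\Div(\zeta Z)\cdot\Div\St-(\nabla^2\pi,\zeta Z).
\end{equation}
Here
\[
\nabla^\perp J=\tilde\varphi\,\Delta u+\Psi'(\omega)\nabla^\perp\Theta(m),\qquad\tilde\varphi:=\varphi(\omega)+\Theta(m)(1-\varphi(\omega)).
\]

We first treat the principal term $\tilde\varphi\,\Delta u\cdot\Div\St$. We have $\max(\varphi(\omega),\Theta(|\E|))\le\tilde\varphi\le Cw$, and $\tilde\varphi=\Theta(|\E|)=1$ where $|\E|\ge\delta$. Lemma \ref{app:Null} gives
\[
\tilde\varphi\,\Delta u\cdot\Div\St=\Theta(|\E|)\nabla\E:\nabla\St+\big(\tilde\varphi-\Theta(|\E|)\big)\Delta u\cdot\Div\St+\curl V .
\]
By Lemma \ref{app:Elliptic}, the first term on the right is at least $c\,\Theta(|\E|)\mu(|\nabla\E|^2+|\nabla\omega|^2)$. The second term vanishes unless $|\E|<\delta$. There $\mu$ is comparable to $1$, and
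\[
|\Div\St-\Delta u|\le C\eps(\delta)|\nabla\E|,\qquad\eps(\delta):=\sup_{[0,\delta]}|\sigma'-2| .
\]
Since $|\Delta u|=|\nabla\omega|$, we conclude that
\begin{equation}\label{eq:Coercive}
\tilde\varphi\,\Delta u\cdot\Div\St\ge c\,\I_0-C\eps(\delta)\I+\curl V .
\end{equation}

Next we estimate the terms in which a derivative falls on $\zeta$. We have $|J|\le Cwm$ and $|V|\le Cwm|\nabla\St|$. By Lemma \ref{app:Elliptic} and \eqref{eq:SizeL},
\[
\Ly+|J||\nabla\St|+|V|\le\Ly+Cwm(1+|\E|)^{p-1}|\nabla\E|\le C_k(\I+\G+n^q).
\]
So these terms contribute at most $C_kR^{-1}\av{\I+\G+n^q}$.

On $\{m<\delta\}$ we have $n^{q/2}|\nabla\St|\le C\I^{1/2}$. Thus \eqref{eq:Z} bounds the term with $\Psi'(\omega)\nabla^\perp\Theta(m)$ and the third term in \eqref{eq:Chain} by $C_\delta k\av{\I+R^{-2}n^q}$. The last term in \eqref{eq:Chain} is covered by Lemma \ref{lem:Pressure}.

We integrate in time and let $L\to\infty$. This gives, in the integrated sense,
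\[
\ddt\av{\Ly}+c\av{\I_0}\le\big(C\eps(\delta)+C_\delta k+C_kR^{-1}\big)\av{\I+\G}+C_kR^{-1}\av{n^q}.
\]
On the other hand, Lemmas \ref{lem:FullDissipation} and \ref{lem:Interpolation} show for $R\ge R_1$ that
\[
\av{\I+\G}\le C\av{\I_0}+C_kR^{-2}\av{n^q}+CR^{-q}.
\]
Since $\sigma'$ is continuous, $\eps(\delta)\to0$ as $\delta\to0$. We choose $\delta$, then $k$, then $R_0\ge R_1$ such that the term with $\av{\I+\G}$ is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Decay}]
Fix $\delta,k,R_0$ as in Proposition \ref{prop:Balance}. Let $R_0\le t\le R<t^*$. By the proposition and \eqref{eq:SizeL},
\[
\ddt\big(t^q\av{\Ly}\big)\le t^q\Big(-c\av{\G}+\frac Ct\av{\G+n^q}+CR^{-q}\Big).
\]
After enlarging $R_0$ we have $C/t\le c/2$. Young's inequality gives $Ct^{-1}n^q\le\frac c2n^{q+2}+C't^{-1-q/2}$. Since $\av{1}=2\pi R^2$ and $R^{-q}\le R^2t^{-1-q/2}$, it follows that
\[
\ddt\big(t^q\av{\Ly}\big)\le CR^2t^{q/2-1}.
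\]
At $t=R_0$, Lemma \ref{app:Enstrophy} gives $\av{\Ly}\le\frac12\av{\omega^2}\le CR^2$. Integrating from $R_0$ to $R$, we obtain
\[
\av{\Ly(R)}\le CR^{2-q}+CR^{2-q/2}\le CR^{2-q/2}.
\]
Since $\rho\ge c$ on $B_R$, the lower bound in \eqref{eq:SizeL} proves the theorem at the time $R$. For times in $[1,R_0]$ it follows directly from Lemma \ref{app:Enstrophy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Liouville}]
Fix $t<0$ and apply Theorem \ref{thm:Decay} with $q=6$ on the interval $(t-R,0)$. This gives
\[
\int_{B_R}\min\big(\omega(x,t)^6,\omega(x,t)^2\big)\dd x\le\frac CR\qquad\text{for all }R\ge1 .
\]
Hence $\omega=0$. By \eqref{eq:Kinematic}, $u(\cdot,t)$ is a bounded harmonic field for a.\,e.\ $t$, and so it is constant.
\end{proof}

\appendix
\section{Appendix}
Here we prove the auxiliary statements used in Section 4, with the notation introduced there. The arguments are variants of standard ones, see \cite{MNRR} for the periodic setting.

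\subsection{Properties of the Stress Tensor}
In this subsection time is fixed. The field $u\in H^2_\loc$ is divergence free with $|u|\le M$, and either $\nabla u$ is locally bounded or $\sigma'$ is bounded and $p=2$.

\begin{lem}\label{app:Elliptic}
The map $A\mapsto\nu(|A|)A$ is $C^1$ on the symmetric trace free matrices. Its derivative is symmetric with eigenvalues $\nu(|A|)$ and $\sigma'(|A|)$. Moreover, $|\St|\le C(1+|\E|)^p$ and
\[
\nabla\E:\nabla\St\ge c\mu|\nabla\E|^2,\qquad|\nabla\St|\le C(1+|\E|)^{p-1}|\nabla\E|,\qquad|\nabla\St|^2\le C(1+|\E|)^{p-1}\nabla\E:\nabla\St .
\]
\end{lem}
\begin{proof}
For $A\neq0$ the derivative acts as $\sigma'(|A|)$ in the direction of $A$ and as $\nu(|A|)$ orthogonally to it. Both numbers tend to $\sigma'(0)$ as $A\to0$. Since $\nu(\tau)$ is the mean of $\sigma'$ over $[0,\tau]$, it obeys the bounds of Assumption \ref{assum:Stress} with other constants. The inequalities follow.
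\end{proof}

\begin{lem}\label{app:Null}
Let $\Theta:[0,\infty)\to[0,1]$ be continuous and nondecreasing. Then
\[
\Theta(|\E|)\,\Delta u\cdot\Div\St=\Theta(|\E|)\,\nabla\E:\nabla\St+\curl V\qquad\text{with}\quad|V|\le C\,\Theta(|\E|)\,|\E|\,|\nabla\St| .
\]
\end{lem}
\begin{proof}
Write $\alpha=\E_{11}$, $\beta=\E_{12}$ and $\{f,g\}=\partial_1f\partial_2g-\partial_2f\partial_1g=\curl(f\nabla g)$. Expanding $\Delta u\cdot\Div\St=2\Div\E\cdot\Div\St$ gives
\[
\Delta u\cdot\Div\St-\nabla\E:\nabla\St=2\{\alpha,\St_{12}\}+2\{\St_{11},\beta\}=2(\nu+\sigma')(|\E|)\,\{\alpha,\beta\}.
\]
Define
\[
g(\tau):=\frac2{\tau^2}\int_0^\tau\Theta(r)\,(r\sigma(r))'\dd r,\qquad V:=g(|\E|)(\alpha\nabla\beta-\beta\nabla\alpha).
\]
Then $2g+\tau g'=2\Theta\,(\nu+\sigma')$. In particular $(\alpha,\beta)\mapsto g(|\E|)(\alpha,\beta)$ is $C^1$, with bounded derivative if $\sigma'$ is bounded. Thus
\[
\curl V=\{g\alpha,\beta\}-\{g\beta,\alpha\}=2\Theta(|\E|)(\nu+\sigma')(|\E|)\,\{\alpha,\beta\}.
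\]
Finally, $0\le g\le2\Theta\nu$ and $\nu(|\E|)(\alpha\nabla\beta-\beta\nabla\alpha)=\alpha\nabla\St_{12}-\beta\nabla\St_{11}$.
\end{proof}

\begin{lem}\label{app:Parts}
Let $\bar h$ be either $h$ or $(1-\chi(3m))h$. For every Lipschitz function $\zeta\ge0$ with compact support,
\[
\int\zeta\bar hm^2\le C\int_{\{\bar h>0\}}\zeta(\mu\Hc)^{1/2}|\nabla\E|+C\int|\nabla\zeta|\,\bar hm .
\]
The same holds for $\zeta=\rho$ if $\av{\Hc+\mu|\nabla\E|^2}<\infty$.
\end{lem}
\begin{proof}
We have $\int\zeta\bar hm^2=-\int u\cdot\Div(\zeta\bar h\nabla u)$ and $|u|\le M$. By \eqref{eq:Kinematic} it suffices to check that
\[
h+m|\partial_ah|\le C(1+m)^{p_0}+C(1+m)(1+|\E|)^{p-1}\le C(\mu\Hc)^{1/2}.
\]
For the first summand use $\mu\ge(1+m)^{p_0-2}$ and $\Hc\ge c(1+m)^{p_0+2}$. For the second use $\Hc\ge c(1+m)^2(1+|\E|)^p$. The case $\zeta=\rho$ follows by approximation.
\end{proof}

\subsection{Properties of Bounded Solutions}
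From now on $u$ is a bounded solution on $(0,t^*)$ with $|u|\le M$, and $F:=\St-u\otimes u$.

\begin{lem}\label{app:Regularity}
We have $\nabla^2u,\nabla\St\in L^2_\loc$ and $\nabla u\in L^4_\loc$ in space-time, and $\omega\in C((0,t^*);L^2_\loc)$.
\end{lem}
\begin{proof}
Let $Q_r=B_r(x_0)\times(t_0-r,t_0+r)$, and fix $r_0\le1$ with $Q_{2r_0}$ compactly contained in the domain. The constants in this proof may depend on $u$ and $Q_{2r_0}$. For $|y|<r_0$ put $v=u(\cdot+y,\cdot)-u$ and $F^y=F(\cdot+y,\cdot)-F$. In both cases of Definition \ref{def:Solution} we have on $Q_{r_0}$
\[
F^y:\nabla v\ge c|\nabla v+\nabla v^T|^2-C|v|^2,\qquad|F^y|\le C(|\nabla v|+|v|).
\]

Let $r_0/2\le r<r'\le r_0$ and $\ell=(r'-r)^{-1}$. Choose $\zeta\in C_c^\infty(Q_{r'})$ with $\zeta=1$ on $Q_r$, first derivatives $O(\ell)$ and second derivatives $O(\ell^2)$. We write $\|\cdot\|$ for the norm of $L^2(Q_{r'})$. Put $g=(1-\Delta)^{-1}(\zeta\curl v)$. Since $\partial_t\curl v=\curl\Div F^y$, we have $g\in L^2_tH^2_x$ and $\partial_tg\in L^2$. Integrating $\frac{\mathrm d}{\mathrm dt}\|g\|_{H^1}^2$ over all times gives
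\[
\iint\partial_t\zeta\,g\curl v+\iint F^y:\nabla\nabla^\perp(\zeta g)=0 .
\]
Now $\|g\|_{L^2_tH^1_x}\le C\ell\|v\|$. Furthermore,
\[
(1-\Delta)(\nabla^\perp g+\zeta v)=\zeta v+\nabla^\perp\zeta\curl v-2(\nabla\zeta\cdot\nabla)v-v\Delta\zeta,
\]
so $\|\nabla^\perp g+\zeta v\|_{L^2_tH^1_x}\le C\ell^2\|v\|$. Hence $\|\nabla\nabla^\perp(\zeta g)+\zeta^2\nabla v\|\le C\ell^3\|v\|$, and therefore
\[
\iint\zeta^2F^y:\nabla v\le C\ell^3\|v\|\big(\|\nabla v\|+\|v\|\big).
\]
Korn's inequality for $\zeta v$ and Young's inequality yield
\[
\iint_{Q_r}|\nabla v|^2\le\frac12\iint_{Q_{r'}}|\nabla v|^2+\frac C{(r'-r)^6}\iint_{Q_{r_0}}|v|^2 .
\]
We iterate this along radii $r_j\uparrow r_0$, starting from $r_0/2$, whose increments decay geometrically with a ratio $\gamma<1$ such that $\gamma^6>\frac12$. This gives $\iint_{Q_{r_0/2}}|\nabla v|^2\le C\iint_{Q_{r_0}}|v|^2\le C|y|^2$.

Thus $\nabla^2u\in L^2_\loc$, and $\nabla\St\in L^2_\loc$ by the chain rule. The Gagliardo--Nirenberg inequality between $L^\infty$ and $H^2$ gives $\nabla u\in L^4_\loc$. Finally, locally $\omega\in L^2_tH^1_x$ and $\partial_t\omega=\curl\Div\St-u\cdot\nabla\omega\in L^2_tH^{-1}_x$, which implies the continuity in time.
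\end{proof}

\begin{lem}\label{app:Enstrophy}
For all $x_0\in\R^2$ and $1\le t_1<t^*$,
\[
\int_{B_1(x_0)}\omega(x,t_1)^2\dd x+\int_{t_1-1/2}^{t_1}\int_{B_1(x_0)}\big(\mu|\nabla\E|^2+\Hc\big)\dd x\dd t\le C(\sigma,M).
\]
\end{lem}
\begin{proof}
There is $\vartheta\in(0,1)$, depending only on $p$, such that
\[
hm+m^2+(1+|\E|)^{p-1}m^2\le C\Hc^\vartheta .
\]
Indeed, $hm\le C\Hc/(1+m)\le C\Hc^{1-1/(p+2)}$ and $m^2\le C\Hc^{2/(2+p_0)}$. For $p>1$ we write the third term as $((1+|\E|)^pm^2)^{1-1/p}(m^2)^{1/p}$.

Let $\eta$ be a smooth cut-off with values in $[0,1]$ that equals $1$ on $B_1(x_0)\times[t_1-\frac12,t_1]$ and vanishes for $x\notin B_2(x_0)$ and for $t\le t_1-\frac34$. Let $\zeta=\eta^N$ with $N-2\ge N\vartheta$. All time integrals below end at $t_1$. Since $\Hc\le C+2hm^2$, Lemma \ref{app:Parts} and Young's inequality give
\begin{equation}\label{eq:LocalH}
\iint\zeta\Hc\le C\iint\zeta\mu|\nabla\E|^2+C .
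\end{equation}
Test the vorticity equation with $\zeta\omega$ and use Lemma \ref{app:Null} with $\Theta\equiv1$. This yields
\[
\frac12\int\zeta\omega^2\Big|_{t=t_1}+\iint\zeta\,\nabla\E:\nabla\St\le C\iint\eta^{N-1}\big(m^2+m|\nabla\St|\big).
\]
By the last inequality of Lemma \ref{app:Elliptic}, the right hand side is at most
\[
\frac12\iint\zeta\,\nabla\E:\nabla\St+C\iint(\zeta\Hc)^\vartheta .
\]
All integrals are finite by Lemma \ref{app:Regularity}. The claim follows from \eqref{eq:LocalH}, Lemma \ref{app:Elliptic} and Young's inequality.
\end{proof}

\begin{lem}\label{app:Pressure}
For $R\ge1$ we have on $\R^2\times(\frac12,t^*)$
\[
\nabla^2\pi=T\big(\Div\Div\St-\tr a^2\big)+P,\qquad|P|\le C\,(R+|\cdot|)^{-4}*(1+|\St|).
\]
In particular, $P$ belongs locally to $L^1_tL^\infty_x$.
\end{lem}
\begin{proof}
From \eqref{eq:PDE} we get $\Delta\pi=\Div\Div F=\Div\Div\St-\tr a^2$. For $L\ge R$, \eqref{eq:Parametrix} and \eqref{eq:PDE} give
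\[
\nabla^2\pi=T\Delta\pi+\nabla^2(\Gamma_L-\Gamma_R)*\Div\Div F+\kappa_L*\nabla\Div F-\partial_t(\kappa_L*\nabla u).
\]
By Lemma \ref{app:Enstrophy}, the integral of $|F|$ over $B_1(x_0)$ times a compact time interval is bounded uniformly in $x_0$. Moreover, $u$ is bounded. Moving the spatial derivatives onto $\kappa_L$, we see that the last two terms tend to zero in distributions as $L\to\infty$.

The function $\Gamma_L-\Gamma_R$ is smooth and is constant on $B_{R/2}$. Its fourth derivatives are bounded by $C(R+|z|)^{-4}$, uniformly in $L$, and they converge pointwise as $L\to\infty$. By dominated convergence the second term tends to a function $P$ with the stated bound.
\end{proof}

\end{document}
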